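\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\pone}{{\mathbb P^1}}
\newcommand{\Gm}{{\mathbf G_m}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\SOU}{\mathrm{SO}/\mathrm{U}}
\newcommand{\Wu}{\mathrm{Wu}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

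\begin{document}

\title{{\bf The Vaserstein symbol and the cohomotopy of the real locus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Vaserstein symbol of a real affine algebra of dimension at most four, smooth or not, is injective if and only if the third cohomotopy group of the real locus is trivial. We describe its fibres up to dimension five, and show that in dimension five injectivity is no longer determined by the real locus.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

Let $(a_1,a_2,a_3)$ be a unimodular row over a ring $R$, and choose $b_i\in R$ with $\sum a_ib_i=1$. The alternating matrix
\[
\theta(a,b)=\begin{pmatrix} 0 & -a_1 & -a_2 & -a_3 \\ a_1 & 0 & -b_3 & b_2 \\ a_2 & b_3 & 0 & -b_1 \\ a_3 & -b_2 & b_1 & 0\end{pmatrix}
\]
has Pfaffian $1$. Such matrices, of all even sizes, form the elementary symplectic Witt group $W_E(R)$ when taken up to stabilization and congruence by elementary matrices. The class of $\theta(a,b)$ depends only on the $E_3(R)$-orbit of the row, and the resulting map
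\[
V:Um_3(R)/E_3(R)\to W_E(R)
\]
is the \emph{Vaserstein symbol} \cite[\S 5]{SV}. We call $V^{-1}(0)$ its kernel. The symbol is bijective for noetherian rings of dimension $2$ \cite{SV} and for smooth threefolds over a perfect $C_1$ field \cite{RvdK}. T.~Syed extended these results to a generalized symbol, and proved injectivity for regular fourfolds under a hypothesis on the base field \cite{Syed19}. Over $\R$, R.~Rao and W.~van der Kallen observed that injectivity fails for the algebraic $3$-sphere \cite{RvdK}. J.~Fasel then proved that the symbol of a smooth real affine threefold is injective exactly when its real locus has no compact component \cite{Fasel}. More recent work on unimodular rows over real threefolds and fourfolds treats varieties whose real locus is empty or small \cite{Syed25,BC,BFL}.

In this paper we remove the smoothness hypothesis from Fasel's theorem, compute the kernel, and find the exact range of dimensions in which a topological criterion exists. For a space $M$, let $\pi^3(M)=[M,S^3]$ be its third cohomotopy group. Evaluating a row or a matrix at the real points $M$ of $\Spec R$ gives maps $Um_3(R)/E_3(R)\to[M,S^2]$ and $e:W_E(R)\to[M,\SOU]\to H^2(M,\Z)$.

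\begin{thm*}
Let $R$ be a finitely generated $\R$-algebra of dimension $d$, and let $M$ be the real locus of $\Spec R$.
\begin{enumerate}
\item If $d\leq 4$, the kernel of $V$ is in bijection with $\pi^3(M)$, and $V$ is injective if and only if $\pi^3(M)=0$.
\item If $d\leq 3$, the natural map
\[
Um_3(R)/E_3(R)\to W_E(R)\times_{H^2(M,\Z)}[M,S^2]
\]
is bijective. The fibre of $V$ over $w$ is in bijection with $H^3(M,\Z)/\bigl(2e(w)\cup H^1(M,\Z)\bigr)$.
\item There are two smooth real affine fivefolds with diffeomorphic real loci such that $V$ is injective for one of them and not for the other.
\end{enumerate}
\end{thm*}

For $d\leq 3$ one has $\pi^3(M)=H^3(M,\Z)$, so (1) contains Fasel's theorem. Assertion (1) remains true for $d=5$ when $H^5(M,\Z)=0$. It also holds for algebras of dimension at most $3$ over a number field, with $M$ the disjoint union of the real loci at the real places (Theorem \ref{thm:criterion}). All these results come from a description of every fibre of $V$ in dimension at most $5$ (Theorem \ref{thm:fibres}).

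As in \cite{Fasel}, we view $V$ as induced by the stabilization map $SL_4/Sp_4\to SL/Sp$, whose fibres are governed by maps to motivic spheres. To allow singularities, we replace $R$ by the henselization $B$ of a polynomial ring along $R$, which does not change $V$. The ring $B$ is ind-smooth but has large dimension. A moving lemma shows that it nevertheless behaves as if it had dimension $d$. We deduce that, in weights at least $d$, the motivic stable cohomotopy of $B$ is the sum of the stable cohomotopy of $M$ and a divisible group. This step relies on theorems of T.~Bachmann \cite{Bachmann} and on the convergence of the slice tower \cite{BEO,BH}. The Freudenthal theorem of A.~Asok, T.~Bachmann and M.~Hopkins \cite{ABH} lets us use it unstably. Finally, Suslin's $n!$ theorem shows that the divisible part contributes nothing to the fibres of $V$. This way of combining divisibility with Suslin's theorem is familiar from \cite{FRS}, and the moving lemma is a variant, for framed correspondences, of Chow's lemma on affine varieties (compare \cite{Levine}).

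Section \ref{sec:prelim} collects the results we quote and translates the problem into homotopy theory. Cohomotopy groups are computed in Section \ref{sec:cohomotopy} and the fibres of $V$ in Section \ref{sec:fibres}. Assertions (1) and (2) are proved in Section \ref{sec:criterion}, and assertion (3) in Section \ref{sec:five}.

\subsection*{Notation and conventions}

The base field $k$ is either $\R$ or a number field. We set $c=0$ in the first case and $c=2$ in the second, so that $k(\sqrt{-1})$ has cohomological dimension $c$. Throughout, $X=\Spec R$ is an affine $k$-scheme of finite type and of dimension $d$. For a $k$-scheme $U$, we write $U(\R)$ for the disjoint union of its real loci at the real places of $k$. For spheres and homogeneous spaces used as targets, real points refer to the standard model over $\mathbb Q$. The space $M=X(\R)$ has the homotopy type of a finite complex of dimension at most $d$. Its unreduced stable cohomotopy groups are denoted by $\pi^a_s(M)$.

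\section{Preliminaries}\label{sec:prelim}

\subsection{Motivic homotopy theory}

We index spheres as in \cite{Fasel}: $S^{a,q}=S^a\wedge\Gm^{\wedge q}$, and $\Sigma^{a,q}$ is the corresponding suspension. The quadric $Q_{2m-1}=\{\sum_{i=1}^m x_iy_i=1\}$ is equivalent to $\A^m\setminus 0$ and to $S^{m-1,m}$. For a smooth scheme $U$ and a spectrum $E\in SH(k)$, we put $[U,E]=[\Sigma^\infty U_+,E]$. If $E$ is $a$-connective for the homotopy $t$-structure, every element of $[U,E]$ vanishes outside a closed subset of codimension at least $a$. Indeed, by purity the group with supports in a point of smaller codimension is zero.

Let $\Sph$ be the sphere spectrum, let $\rho:\Sph\to S^{0,1}$ be given by $-1\in\Gm$, and let $C$ be the cone of $\rho$. The hyperbolic form $h=2+\eta\rho\in GW(k)$ acts on every spectrum and satisfies $h\rho=0$. Real realization is denoted by a subscript $\R$; it sends $S^{a,q}$ to $S^a$. We shall use the following results.

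\begin{description}
\item[(R)] Real realization identifies $[U,S^{a,q}[\rho^{-1}]]$ with $\pi^a_s(U(\R))$. For $k=\R$ it identifies $[U,E[\rho^{-1}]]$ with $[U(\R),E_\R]$ for every $E$ \cite[Theorem 35 and \S 10]{Bachmann}.

\item[(S)] The slice $f_t\Sph/f_{t+1}\Sph$ is a finite sum of spectra $\Sigma^{j,t}HA$, with $j\geq 0$ and $A$ a finitely generated abelian group \cite[\S 2]{RSO}. For every integer $m\geq 1$, one has $\lim_t (f_t\Sph\wedge C/m)=0$ (\cite[Corollary 5.13]{BEO} and \cite[Proposition 5.2]{BH}).

\item[(F)] Let $2\leq a\leq q$. If a pointed motivic space $\mathscr G$ is weakly $S^{a,q}$-cellular, then the fibre of $\mathscr G\to\Omega_\pone\Sigma_\pone\mathscr G$ is weakly $S^{2a-1,2q}$-cellular \cite[Theorem 1]{ABH}. The sphere $S^{a,q}$ is weakly $S^{a,q}$-cellular. Any weakly $S^{a,q}$-cellular space is $(a-1)$-connected, and its $\pone$-suspension is weakly $S^{a+1,q+1}$-cellular.

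\item[(T)] A framed correspondence between smooth schemes $S$ and $U$ is a finite syntomic $S$-scheme $T$, with a trivialization of its cotangent complex in $K$-theory and a morphism $T\to U$. It induces a map $\Sigma^\infty S_+\to\Sigma^\infty U_+$, compatibly with composition and with disjoint unions \cite{EHKSY}.
\end{description}

\subsection{Neighbourhoods of an affine scheme}

Fix a closed embedding $X\subset\A^N$ with ideal $I$. A \emph{neighbourhood} is an affine \'etale $\A^N$-scheme $U$ such that $U\times_{\A^N}X\to X$ is an isomorphism. The ring $B=\colim_U\mathcal O(U)$ is the henselization of $k[x_1,\ldots,x_N]$ along $I$. For a motivic space $\mathscr X$ and a spectrum $E$, we set
\[
\Map(B,\mathscr X)=\colim_U\Map(U,\mathscr X),\qquad [B,E]=\colim_U[U,E],\qquad \pi^{a,q}(B)=[B,S^{a,q}].
\]
Real realization, followed by restriction from $U(\R)$ to $M$, gives maps $\Map(B,\mathscr X)\to\Map(M,\mathscr X_\R)$ and $\pi^{a,q}(B)\to\pi_s^a(M)$.

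\begin{lem}\label{lem:real}
We have $[B,S^{a,q}[\rho^{-1}]]=\pi^a_s(M)$.
\end{lem}

\begin{proof}
Let $U$ be a neighbourhood, embedded as a closed subscheme of $\A^n$ with coordinates $y_j$. By semialgebraic triangulation, $M$ is a deformation retract of an open semialgebraic subset $\Omega\subset U(\R)$. In view of (R), it suffices to find a neighbourhood $U'\to U$ such that $U'(\R)$ maps into $\Omega$. Let $f_0$ be the sum of the squares of a set of generators of $I$. For a large integer $m$, the function $f=m(1+\sum y_j^2)^mf_0$ is at least $1$ outside $\Omega$ \cite[Proposition 2.6.2]{BCR}. We may then take $U'=\{z^2=1-f,\ z(1+z)\neq0\}\subset U\times\A^1$.
\end{proof}

\begin{lem}\label{lem:hensel}
The maps $Um_3(B)/E_3(B)\to Um_3(R)/E_3(R)$ and $W_E(B)\to W_E(R)$ are bijective.
\end{lem}

\begin{proof}
Every $R$-point of a smooth affine $B$-scheme lifts to a $B$-point \cite{Elkik}. This gives surjectivity. Elementary matrices also lift, so for injectivity it suffices to consider two rows, or two alternating matrices of Pfaffian $1$, which are congruent modulo $I$. The matrices of determinant $1$ carrying one to the other form a smooth affine $B$-scheme, and the identity is an $R$-point of it. A lift of this point is congruent to the identity modulo the Jacobson radical, hence is elementary.
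\end{proof}

\subsection{The symbol as a stabilization map}

Let $A_{2n}=SL_{2n}/Sp_{2n}$ be the scheme of alternating matrices of size $2n$ and Pfaffian $1$, and let $A_\infty=\colim A_{2n}$. The matrix $\theta(a,b)$ defines an isomorphism $Q_5\cong A_4$. The last column of a matrix and the last row of its inverse define an $SL_{2n-1}$-equivariant morphism $p:A_{2n}\to Q_{4n-3}=SL_{2n-1}/SL_{2n-2}$ with fibre $A_{2n-2}$. The sequence
\[
A_{2n-2}\to A_{2n}\stackrel{p}{\to} Q_{4n-3}
\]
is an $\A^1$-fibre sequence \cite[Proposition 4.2.2]{AF15}, and on real points it is a fibre bundle. In particular, $A_\infty$ is $\A^1$-simply connected. We set
\begin{align*}
Y_n&=\Map(B,A_{2n}), & P_n&=\Map(B,Q_{4n-3}),\\
Y_n^\R&=\Map(M,A_{2n}(\R)), & P_n^\R&=\Map(M,S^{2n-2}).
\end{align*}
Realization maps the fibre sequence $Y_{n-1}\to Y_n\to P_n$ to the fibre sequence $Y^\R_{n-1}\to Y^\R_n\to P^\R_n$. We have $A_4(\R)\simeq S^2$ and $A_\infty(\R)\simeq\SOU$. The first two nonzero homotopy groups of $\SOU$ are $\pi_2=\Z$ and $\pi_6=\Z$, and $S^2\to\SOU$ generates $\pi_2$.

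For a smooth affine scheme $U$, the map $[U,A_4]_{\A^1}\to[U,A_\infty]_{\A^1}$ is the Vaserstein symbol of $\mathcal O(U)$ (see \cite{AF17} and \cite[\S 1.3]{Fasel}). By Lemma \ref{lem:hensel}, the Vaserstein symbol of $R$ is therefore the map
\[
\pi_0(Y_2)\to\pi_0(Y_\infty).
\]

Let $\KQ$ be the Hermitian $K$-theory spectrum. The space $A_\infty$ is the identity component of $GL/Sp\simeq\Omega^\infty\Sigma^{2,3}\KQ$ \cite{ST}. Thus $\pi_1(Y_\infty)=[B,\Sigma^{1,3}\KQ]$. Moreover $A_\infty$ is a grouplike $H$-space and realization preserves products, so translation identifies the maps $\pi_1(Y_\infty,v)\to\pi_1(Y^\R_\infty,v_\R)$ for the various base points $v$. For $k=\R$, realizing the map $\Sigma^\infty A_\infty\to\Sigma^{2,3}\KQ$ gives a map
\[
\sigma:\SOU\to\Omega^\infty\Sigma^2\KQ_\R .
\]

\begin{lem}\label{lem:sigma}
The map $\sigma$ is injective on $\pi_2$ and on $\pi_6$.
\end{lem}

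\begin{proof}
The unit of $\KQ$ and the periodicity element $\beta:S^{4,4}\to\KQ$ define maps $S^{2,3}\to A_\infty$ and $S^{6,7}\to A_\infty$. It suffices to see that $1$ and $\beta$ have infinite order in $\KQ[\rho^{-1}]$. For $1$, this holds because $(\eta\rho)^j=(\langle-1\rangle-1)^j$ has nonzero signature for all $j$. It follows for $\beta$, which is invertible.
\end{proof}

\section{Cohomotopy in large weights}\label{sec:cohomotopy}

\subsection{A moving lemma}

\begin{lem}\label{lem:moving}
Let $U$ be a neighbourhood and let $Z_1,\ldots,Z_r$ be closed subsets of $U$. For $\epsilon=0,1$ there exist a framed correspondence $U\stackrel{f_\epsilon}{\leftarrow}T_\epsilon\stackrel{g_\epsilon}{\to}U$, with $T_\epsilon$ smooth, such that:
\begin{enumerate}
\item for all $j$, we have $\codim g_\epsilon^{-1}(Z_j)\geq\codim Z_j$ and
\[
\dim\bigl(f_\epsilon^{-1}(X)\cap g_\epsilon^{-1}(Z_j)\bigr)\leq d-\codim Z_j;
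\]
\item for every spectrum $E$ and every $\alpha\in[U,E]$, we have $\alpha=f_{1*}g_1^*\alpha-f_{0*}g_0^*\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a closed embedding $U\subset\A^n$ with coordinates $y_1,\ldots,y_n$, where $y_i=x_i$ for $i\leq N$. Choose linear forms $l_1,\ldots,l_N$ in the $y_j$ with no common zero on the part at infinity of the closure of $U$ in $\mathbb P^n$. For $(s,u)\in U\times U$, put $\delta_j=y_j(u)-y_j(s)$ and
\[
F_i=l_i(\delta)^3+\sum_{j=1}^n\lambda_{ij}\delta_j^2+\delta_i\qquad(1\leq i\leq N),
\]
with $\lambda_{ij}\in k$. The leading form of $F_i$ in $u$ is $l_i^3$. Hence the morphism $(s,F):U\times U\to U\times\A^N$ is finite, and thus flat. Along the diagonal $\Delta$, the relative differential of $F_i$ is $dx_i$. It follows that $F^{-1}(0)=\Delta\sqcup T_0$ for some closed subscheme $T_0$. Choose $b\in k^N$ and set $T_1=F^{-1}(b)$. Let $f_\epsilon$ and $g_\epsilon$ be the two projections.

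The scheme $\{F=tb\}\subset\A^1\times U\times U$ is finite and syntomic over $\A^1\times U$. The $F_i-tb_i$ trivialize its conormal bundle and the $dx_i$ trivialize $\Omega_U$, so it is a framed correspondence from $\A^1\times U$ to $U$. The induced framing of $\Delta$ is the trivial one. Comparing $t=0$ and $t=1$ and using (T), we obtain (2).

The functions $\delta_j^2$ have no common zero outside $\Delta$. As $\lambda$ varies, the total space of the schemes $T_0$ is therefore an affine space bundle over $(U\times U)\setminus\Delta$. As $(\lambda,b)$ varies, the total space of the schemes $T_1$ is an affine space bundle over $U\times U$. Fix finitely many closed subsets $D\subset U\times U$. For general $(\lambda,b)$, both $T_\epsilon$ are then smooth, and $\dim(T_\epsilon\cap D)\leq\dim D-N$. Taking $D=U\times Z_j$ and $D=X\times Z_j$ gives (1).
\end{proof}

\begin{cor}\label{cor:dimension}
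If $E$ is $(d+1)$-connective, then $[B,E]=0$.
\end{cor}

\begin{proof}
An element $\alpha\in[U,E]$ vanishes outside a closed subset $Z$ of codimension greater than $d$. Apply Lemma \ref{lem:moving} to $Z$. The closed sets $f_\epsilon(g_\epsilon^{-1}Z)$ do not meet $X$, so they are avoided by a smaller neighbourhood $U'$. Both $g_\epsilon^*\alpha$ vanish over $U'$, and so does $\alpha$.
\end{proof}

\begin{prop}\label{prop:modl}
Let $\ell$ be a prime, $a\geq0$ and $q\geq d+c$. Then $[B,\Sigma^{a,q}C\wedge H\Z/\ell]=0$.
\end{prop}

\begin{proof}
Put $E=\Sigma^{a,q}C\wedge H\Z/\ell$ and $\nu=a+q+1$. The spectrum $E$ is $a$-connective, so by Corollary \ref{cor:dimension} we may suppose $a\leq d$. It represents the hypercohomology of the cone of the product by $(-1)$,
\[
\Z/\ell(q)[a+q]\to\Z/\ell(q+1)[a+q+1].
\]
The \'etale version of this cone is $\mathcal L[\nu]$, where $\mathcal L$ is the extension of $\mu_\ell^{\otimes q}$ by $\mu_\ell^{\otimes(q+1)}$ classified by $(-1)\in H^1(k,\mu_\ell)$. For $\ell=2$, the sheaf $\mathcal L$ is the direct image of $\Z/2$ along $\Spec k[t]/(t^2+1)\to\Spec k$.

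Let $T$ be smooth and let $W\subset T$ be closed of codimension at least $a$. We claim that the map on groups with supports
\begin{equation}\label{eq:injective}
[T/(T\setminus W),E]\to H^\nu_{W}(T_{\text{\'et}},\mathcal L)
\end{equation}
is injective. For $q'\in\{q,q+1\}$, consider the cone of the comparison map from $\Z/\ell(q')[a+q']$ to its \'etale version. By the Beilinson--Lichtenbaum conjecture \cite{Voevodsky}, its cohomology sheaves lie in degrees greater than $-a$, and they are the sheaves $\mathcal H^j(\mu_\ell^{\otimes q'})$ with $j>q'$. These sheaves have no cohomology with supports in $W$ in degrees less than $a$ \cite{BO}. With supports in $W$, the comparison map is therefore bijective in degree $0$ and injective in degree $1$. The claim follows from the five lemma.

Now let $\alpha\in[U,E]$. It vanishes outside a closed subset of codimension at least $a$. As $U$ is affine, this subset lies in a set $W=\{w_1=\cdots=w_a=0\}$ of codimension at least $a$. Lift $\alpha$ to a class $\alpha'$ with supports in $W$. Let $i:W\to U$ be the inclusion and put $\mathcal K=i_*Ri^!\mathcal L$, so that the \'etale class of $\alpha'$ lies in $H^\nu(U,\mathcal K)$.

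The bounded constructible complex $\mathcal K$ is computed by a \v Cech complex. Its term of degree $r\in[0,a]$ is a sum of complexes $Rj_*j^*\mathcal L$, where $j$ is the inclusion of an open set $\{w_{i_1}\cdots w_{i_r}\neq0\}$. Since $j$ is affine, $R^mj_*j^*\mathcal L$ is supported in codimension at least $m$ \cite[XIV, 3.1]{SGA4}. Hence $\mathcal H^m(\mathcal K)$ is supported on a closed subset $Z_m$ of codimension at least $m-a$.

Apply Lemma \ref{lem:moving} to $W$ and the $Z_m$, and let $(T,f,g)$ be either of the two correspondences. On the affine scheme $X'=f^{-1}(X)$, the sheaf $g^*\mathcal H^m(\mathcal K)$ is supported in dimension at most $d+a-m$. By Artin vanishing \cite[XIV]{SGA4}, its cohomology is zero in degrees greater than $d+a-m+c$. Here, for $\ell=2$, we compute the cohomology over $k(\sqrt{-1})$ using the description of $\mathcal L$. Since $\nu>d+a+c$, we get $H^\nu(X',g^*\mathcal K)=0$.

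The scheme $T\times_U\Spec B$ is finite over $B$, hence henselian along $X'$. Gabber's affine base change theorem \cite{Gabber} now gives $H^\nu(T\times_U\Spec B,g^*\mathcal K)=0$. The \'etale class of $g^*\alpha'$ is the image of an element of $H^\nu(T,g^*\mathcal K)$, so it vanishes on $T\times_UU'$ for some smaller neighbourhood $U'$. Since $g^{-1}(W)$ has codimension at least $a$, the injectivity of \eqref{eq:injective} shows that $g^*\alpha$ vanishes on $T\times_UU'$. We conclude by Lemma \ref{lem:moving}(2).
\end{proof}

\subsection{Stable cohomotopy}

\begin{thm}\label{thm:stable}
Let $q\geq d+c$. The realization map $\pi^{a,q}(B)\to\pi^a_s(M)$ is surjective for $a\geq1$. For $a\geq2$, multiplication by $nh$ is bijective on its kernel for every $n\geq1$, and the subgroup $\{x\in\pi^{a,q}(B):hx=0\}$ maps isomorphically onto $\pi^a_s(M)$.
\end{thm}

\begin{proof}
Fix $n\geq1$ and put $C_n=C/nh$. We first show that
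\begin{equation}\label{eq:vanishing}
[B,\Sigma^{a,q}C_n]=0\qquad\text{for }a\geq0,\ q\geq d+c.
\end{equation}
The element $h$ acts on $HA$ as $2$. By (S), the spectrum $(f_t\Sph/f_{t+1}\Sph)\wedge C_n$ is thus a finite extension of spectra $\Sigma^{j,t}C\wedge H\Z/\ell$ with $j\geq0$. Proposition \ref{prop:modl} shows that $[B,\Sigma^{a,q}f_t\Sph\wedge C_n]\to[B,\Sigma^{a,q}C_n]$ is onto for every $t\geq0$. It remains to see that the source is zero for $t\geq N+c$.

Both $nh$ and $\eta\rho$ act nilpotently on $C_n$, and therefore so does $2n$. Hence $C_n$ is a retract of $C_n/m$ for some integer $m\geq1$, and (S) gives $\lim_t(f_t\Sph\wedge C_n)=0$. Let $U$ be a neighbourhood. Being smooth and affine, $U$ is a retract of the henselization of an affine space along $U$. We may thus apply Proposition \ref{prop:modl} to $U$ in place of $X$, and we find
\[
[U,\Sigma^{a,q}(f_{t'}\Sph/f_{t'+1}\Sph)\wedge C_n]=0\qquad\text{for all }t'\geq N+c.
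\]
In the Milnor sequence for $f_t\Sph\wedge C_n=\lim_{t'}(f_t\Sph/f_{t'}\Sph)\wedge C_n$, the groups in degree $0$ are then zero and the transition maps in degree $1$ are onto. So $[U,\Sigma^{a,q}f_t\Sph\wedge C_n]=0$ for $t\geq N+c$, which proves \eqref{eq:vanishing}.

Let $\Phi^a$ be the fibre of $S^{a,q}\to S^{a,q}[\rho^{-1}]$, and put $D^a=[B,\Phi^a]$. The spectrum $\Phi^a$ is a filtered colimit of finite extensions of spectra $\Sigma^{a-1,q'}C$ with $q'\geq q$. By \eqref{eq:vanishing}, $[B,\Phi^a/nh]=0$ for $a\geq1$. For such $a$, multiplication by $nh$ is therefore surjective on $D^a$ and injective on $D^{a+1}$. Lemma \ref{lem:real} gives an exact sequence
\[
\pi_s^{a-1}(M)\to D^a\to\pi^{a,q}(B)\to\pi^a_s(M)\to D^{a+1}.
\]
Since $h$ acts as zero on $\pi^*_s(M)$, the last map is zero for $a\geq1$ and the first map is zero for $a\geq2$. All the assertions follow.
\end{proof}

\subsection{Unstable cohomotopy}

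\begin{lem}\label{lem:cellular}
Let $\mathscr G$ be weakly $S^{a,q}$-cellular, with $2\leq a\leq q$, and let $j\geq0$. Then $\pi_i\Map(B,\Omega_\pone^j\mathscr G)$ is trivial for $i<a-j-d$.
\end{lem}

\begin{proof}
Fix $i$. We argue by descending induction on $a-j$. The space $\Omega^j_\pone\mathscr G$ is $(a-j-1)$-connected \cite{Morel}, and neighbourhoods have Nisnevich cohomological dimension at most $N$. This settles the case $a-j>N+i$. In general, consider the maps
\[
\Omega_\pone^{j+r}\Sigma_\pone^r\mathscr G\to\Omega_\pone^{j+r+1}\Sigma_\pone^{r+1}\mathscr G\qquad(r\geq0).
\]
By (F), the fibre is $\Omega_\pone^{j+r}\mathscr G_r$, where $\mathscr G_r$ is weakly $S^{2(a+r)-1,2(q+r)}$-cellular. As $2(a+r)-1-(j+r)>a-j$, the induction hypothesis shows that each of these maps has trivial kernel on $\pi_i\Map(B,-)$. The colimit of these pointed sets is $[B,\Sigma^{-i}\Sigma_\pone^{-j}\Sigma^\infty\mathscr G]$, which is zero by Corollary \ref{cor:dimension}.
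\end{proof}

\begin{prop}\label{prop:unstable}
Let $m\geq3$. The set $\pi_i\Map(B,Q_{2m-1})$ is trivial for $i<m-1-d$. For $i<2m-3-d$, the stabilization map
\[
\pi_i\Map(B,Q_{2m-1})\to\pi^{m-1-i,m}(B)
\]
has trivial kernel, and it is bijective if moreover $i\geq1$.
\end{prop}

\begin{proof}
Take $\mathscr G=S^{m-1,m}$ and $j=0$ above. The first assertion is Lemma \ref{lem:cellular}. The same lemma shows that $\pi_i\Map(B,\Omega_\pone^r\mathscr G_r)$ is trivial for all $r\geq 0$ and $i<2m-3-d$, which gives the second.
\end{proof}

\section{The fibres of the symbol}\label{sec:fibres}

In this section we assume $d+c\leq5$. For a map $Y'\to Y$ and a point $v\in Y'$, we write $\pi_1(Y,Y',v)$ for the set of homotopy classes of paths in $Y$ which start at $v$ and end in $Y'$. The group $\pi_1(Y,v)$ acts on this set. Taking endpoints identifies the orbits with the fibre of $\pi_0(Y')\to\pi_0(Y)$ through $v$.

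\begin{thm}\label{thm:fibres}
Let $v\in Y_2$, and let $\Gamma_v$ be the image of $\pi_1(Y_\infty,v)\to\pi_1(Y_\infty^\R,v_\R)$. Realization induces a bijection
\[
V^{-1}(V(v))\ \cong\ \Gamma_v\backslash\pi_1(Y_\infty^\R,Y_2^\R,v_\R).
\]
In particular, if $\Gamma_v=\pi_1(Y_\infty^\R,v_\R)$, then $V^{-1}(V(v))$ maps bijectively onto the fibre of $[M,S^2]\to[M,\SOU]$ through $v_\R$.
\end{thm}

For $n\geq5$, the spaces $P_n$ and $P_n^\R$ are $2$-connected, by Proposition \ref{prop:unstable} and because $d\leq 5$. We may therefore replace $Y_\infty$ by $Y_4$ and $Y_\infty^\R$ by $Y_4^\R$ throughout. Proposition \ref{prop:unstable} also gives
\[
\pi_1(P_3)=\pi^{3,5}(B),\qquad \pi_1(P_4)=\pi^{5,7}(B),\qquad\pi_2(P_4)=\pi^{4,7}(B),
\]
and shows that $\pi_0(P_3)\to\pi^{4,5}(B)$ has trivial kernel. By the classical suspension theorem, the three groups $\pi_1(P_3^\R)$, $\pi_1(P_4^\R)$ and $\pi_2(P_4^\R)$ are $\pi^3_s(M)$, $\pi^5_s(M)$ and $\pi^4_s(M)$. Theorem \ref{thm:stable} applies in all these degrees, so the three realization maps are onto. Recall that $p$ identifies $\pi_i(Y_n,Y_{n-1},v)$ with $\pi_i(P_n)$ for $i\geq1$, and likewise after realization.

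\begin{lem}\label{lem:suslin}
Let $n\in\{3,4\}$ and $v\in Y_{n-1}$. If $x\in\pi_1(P_n)$ has trivial realization, then $x=p(\kappa)$ for a loop $\kappa\in\pi_1(Y_n,v)$ with trivial realization.
\end{lem}

\begin{proof}
Put $m=2n-1$. By Suslin's theorem \cite{Suslin}, there is a morphism $\lambda:Q_{2m-1}\to SL_m$ whose last column is $(x_1^{(m-1)!},x_2,\ldots,x_m)$. Multiplying on the right by a constant matrix, we may assume that $\lambda$ sends the base point to $1$. The composite $Q_{2m-1}\to SL_m\to Q_{2m-1}$ has $\A^1$-degree $\frac{(m-1)!}{2}h$ \cite{Morel}. By Theorem \ref{thm:stable}, we can write $x=\frac{(m-1)!}{2}hy$ with $y_\R=0$. Let $\kappa=\lambda(y)\cdot v$ be the loop obtained from the action of $SL_m$ on $A_{2n}$. Its realization is trivial, and $p(\kappa)=x$ because $p$ is equivariant.
\end{proof}

\begin{lem}\label{lem:injective}
Let $\gamma$ be a path in $Y_4$ between points $v,v'$ of $Y_2$. If $\gamma_\R$ is trivial in $\pi_1(Y_4^\R,Y_2^\R,v_\R)$, then $v$ and $v'$ lie in the same component of $Y_2$.
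\end{lem}

\begin{proof}
By Lemma \ref{lem:suslin} for $n=4$, we may compose $\gamma$ with a loop of trivial realization so that $p(\gamma)\in\pi_1(P_4)$ becomes trivial. Then $\gamma$ deforms, with fixed ends, to a path $\delta$ in $Y_3$. By hypothesis, $\delta_\R$ is homotopic in $Y_4^\R$ to a path in $Y_2^\R$. The two paths differ by a loop in $Y_3^\R$ which is the boundary of an element of $\pi_2(P_4^\R)$. Lift this element to $\pi_2(P_4)$, and correct $\delta$ by the boundary of the lift. The class of $\delta$ in $\pi_1(Y_3,Y_2,v)=\pi_1(P_3)$ now has trivial realization. By Lemma \ref{lem:suslin} for $n=3$, we can compose $\delta$ with a loop so that this class becomes trivial. Then $\delta$ deforms to a path in $Y_2$ from $v$ to $v'$.
\end{proof}

\begin{lem}\label{lem:surjective}
For every $v\in Y_2$, the map $\pi_1(Y_4,Y_2,v)\to\pi_1(Y_4^\R,Y_2^\R,v_\R)$ is onto.
\end{lem}

\begin{proof}
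Let $\gamma'$ be an element of the target. By Theorem \ref{thm:stable}, $p(\gamma')$ lifts to an element $x\in\pi_1(P_4)=\pi^{5,7}(B)$ with $hx=0$. Represent $x$ by a path $\gamma$ in $Y_4$ from $v$ to a point $w\in Y_3$. We claim that $p(w)\in\pi_0(P_3)$ is trivial.

We have $p(w)=\mu(x,v)$, where $\mu$ is the composite
\[
\Omega Q_{13}\times A_4\to\Omega Q_{13}\times A_6\to A_6\stackrel{p}{\to}Q_9
\]
and the middle map is the monodromy action. By the stable splitting of a product and the simplicial suspension theorem \cite[Theorem 6.61]{Morel},
\[
\Sigma^\infty(\Omega Q_{13}\times A_4)\simeq S^{5,7}\vee\Sigma^\infty A_4\vee E
\]
with $E$ a $7$-connective spectrum. The component of $(x,v)$ in $S^{5,7}$ is $x$, and its component in $E$ is zero by Corollary \ref{cor:dimension}. The map $\mu$ is trivial on the summand $\Sigma^\infty A_4$. Hence the class of $p(w)$ in $\pi^{4,5}(B)$ is $\xi\circ x$ for a stable map $\xi:S^{5,7}\to S^{4,5}$, and it is killed by $h$. Its realization is trivial, because $w_\R$ lies in the same component of $Y_3^\R$ as the endpoint of $\gamma'$, which is in $Y_2^\R$. By Theorem \ref{thm:stable} this class is zero, and the claim follows.

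We may thus assume that $w\in Y_2$. Since $p(\gamma_\R)=p(\gamma')$, the path $\gamma'$ is $\gamma_\R$ followed by an element of $\pi_1(Y_3^\R,Y_2^\R,w_\R)=\pi_1(P_3^\R)$. This element lifts to $\pi_1(P_3)=\pi_1(Y_3,Y_2,w)$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
The fibre $V^{-1}(V(v))$ is $\pi_1(Y_4,v)\backslash\pi_1(Y_4,Y_2,v)$. It maps onto the set of $\Gamma_v$-orbits by Lemma \ref{lem:surjective}. Suppose that two paths have realizations in the same $\Gamma_v$-orbit. After composing one of them with a loop, we may assume that their realizations agree. Lemma \ref{lem:injective}, applied to the inverse of the first path followed by the second, shows that their endpoints have the same class in $\pi_0(Y_2)$.
\end{proof}

\section{A necessary and sufficient condition for injectivity}\label{sec:criterion}

The next theorem contains assertion (1) of the introduction. It also covers algebras of dimension at most $3$ over number fields.

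\begin{thm}\label{thm:criterion}
Suppose that $d+c\leq5$ and $H^5(M,\Z)=0$. Then the kernel of $V$ is in bijection with $\pi^3(M)$, and every nonempty fibre of $V$ is a quotient of $\pi^3(M)$. In particular, $V$ is injective if and only if $\pi^3(M)=0$.
\end{thm}

\begin{proof}
Put $K=\Map(M,K(\Z,2))$. The fibre of the Postnikov map $\SOU\to K(\Z,2)$ is $5$-connected, with $\pi_6=\Z$. Since $\dim M\leq5$ and $H^5(M,\Z)=0$, the homotopy fibres of $Y_\infty^\R\to K$ are simply connected. We may thus replace $Y_\infty^\R$ by $K$ in Theorem \ref{thm:fibres}.

The set $\pi_1(K,Y_2^\R,v_\R)$ consists of the vertical homotopy classes of lifts of a map $M\to K(\Z,2)$ along $S^2\to K(\Z,2)$, and one such lift is given by $v_\R$. The map $S^2\to K(\Z,2)$ is equivalent to the principal $S^3$-bundle $S^3\times_{S^1}ES^1\to BS^1$. Therefore $\pi^3(M)$ acts simply transitively on this set, as in \cite{KMT}. So each nonempty fibre of $V$ is a quotient of $\pi^3(M)$. When $v$ is the base point, the group $\pi_1(K)=[M,S^1]$ acts through the inclusion $S^1\to S^3$. This inclusion is null-homotopic, so the action is trivial and the kernel of $V$ is $\pi^3(M)$.
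\end{proof}

Concretely, the bijection sends a row in the kernel to the unique class $M\to S^3$ whose composite with the Hopf map is the realization of the row.

\begin{rem}
For $d\leq3$, the condition reads $H^3(M,\Z)=0$. For singular threefolds, this is not a condition on compact components. The symbol is injective for the cone $x^2+y^2+z^2+t^2=0$, whose real locus is a point. Its kernel is $\Z$ for the hypersurface $xyzt(1-x-y-z-t)=0$, whose real locus is connected, not compact, and homotopy equivalent to $S^3$.

For $d=4$, Steenrod's classification \cite{Steenrod} shows that $V$ is injective if and only if $H^3(M,\Z)=0$ and $Sq^2:H^2(M,\Z)\to H^4(M,\Z/2)$ is onto. Thus the kernel is $\Z/2$ for the algebraic $4$-sphere, while $V$ is injective for every affine fourfold with real locus $\C P^2$.
\end{rem}

We now prove assertion (2).

\begin{thm}\label{thm:cartesian}
Suppose that $k=\R$ and $d\leq3$. Then
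\[
Um_3(R)/E_3(R)\cong W_E(R)\times_{H^2(M,\Z)}[M,S^2],
\]
and $V^{-1}(w)$ is in bijection with $H^3(M,\Z)/\bigl(2e(w)\cup H^1(M,\Z)\bigr)$ for every $w\in W_E(R)$.
\end{thm}

\begin{proof}
The spaces $P_n$ are connected for $n\geq3$ by Proposition \ref{prop:unstable}, so $V$ is onto. Moreover $[M,\SOU]=H^2(M,\Z)$ and $\pi_1(Y_\infty^\R)=H^1(M,\Z)$. By Theorem \ref{thm:fibres}, the first assertion will follow if $\pi_1(Y_\infty)\to\pi_1(Y_\infty^\R)$ is onto.

Every element of $\pi_1(Y_\infty^\R)$ is a composite
\[
\tilde u:M\stackrel{u}{\to}S^1\to\Omega S^2\to\Omega(\SOU).
\]
By Theorem \ref{thm:stable}, the stable class of $u$ lifts to some $x\in\pi^{1,3}(B)$. Let $\Psi:S^{2,3}\to\Sigma^{2,3}\KQ$ be the map adjoint to $Q_5\to A_\infty\to\Omega^\infty\Sigma^{2,3}\KQ$, and put $y=\Psi\circ x\in[B,\Sigma^{1,3}\KQ]=\pi_1(Y_\infty)$. Then $\sigma(y_\R)=\Psi_\R\circ u=\sigma(\tilde u)$. By Lemma \ref{lem:sigma} for $\pi_2$, the classes $y_\R$ and $\tilde u$ have the same pull-back along every map $S^1\to M$. They are therefore equal in $H^1(M,\Z)$.

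The second assertion follows from Pontryagin's classification of maps from a $3$-complex to $S^2$ \cite{Pontryagin}.
\end{proof}

\section{Fivefolds}\label{sec:five}

In this section $k=\R$. Let $g$ be a generator of $\pi_6(\SOU)=\pi_5(\Omega(\SOU))$. Let $Z$ be a smooth real fivefold and $z\in Z(\R)$. We write $g_z\in[Z(\R),\Omega(\SOU)]$ for the composite of $g$ with the map $Z(\R)\to S^5$ that collapses the complement of a small disc around $z$. This class is well defined up to sign. We first show that it need not be algebraic. Let $\T=\{x^2+y^2=1\}^5$ be the compact torus of dimension $5$.

\begin{prop}\label{prop:nonalgebraic}
Let $Z$ be a smooth affine fivefold with trivial canonical bundle, and suppose that there is a finite morphism $f:Z\to\T$. Then no class $g_z$ is the realization of an element of $\pi_1\Map(Z,A_\infty)$.
\end{prop}

\begin{proof}
Suppose that $g_z=y_\R$ with $y\in\pi_1\Map(Z,A_\infty)=[Z,\Sigma^{1,3}\KQ]$. The ring spectra $\KQ$ and $\KQ[\rho^{-1}]$ are compatibly $SL$-oriented \cite{PW}. They therefore have compatible, functorial push-forwards along proper maps between smooth varieties with trivialized canonical bundles \cite{LR}. Put $y'=f_*y\in\pi_1\Map(\T,A_\infty)$.

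By (R), we may view $\sigma(g)$ as a $\KQ[\rho^{-1}]$-cohomology class of $\Spec\R$. The push-forward along $z:\Spec\R\to Z$ is induced by the collapse map $Z\to Z/(Z\setminus z)\simeq S^{5,5}$. Hence $\sigma(g_z)=\pm z_*\sigma(g)$, and by functoriality
\[
\sigma(y'_\R)=f_*\sigma(g_z)=\pm\sigma(g_{f(z)}).
\]

We have $\T_\C=\Gm^5$, and $\T(\R)\subset\T(\C)$ is a homotopy equivalence. The splitting of the suspension of a product gives a section $S^{1,5}\to\Sigma(\T_{\C})_+$ of the projection onto the smash product. Its complex realization is a map $s:S^6\to\Sigma\T(\R)_+$ of degree $\pm1$ on the top cell. Thus $\sigma(s^*y'_\R)=\pm\sigma(g)$, and Lemma \ref{lem:sigma} for $\pi_6$ gives $s^*y'_\R=\pm g$.

Let $\iota:\SOU\to\mathrm{SU}/\mathrm{Sp}$ be the map induced by the inclusion $A_\infty(\R)\subset A_\infty(\C)$. Then $\iota_*(s^*y'_\R)$ is the complex realization of a pointed map $S^{1,5}\to A_\infty$ over $\C$. Such a map is trivial, because $A_\infty$ is $\A^1$-simply connected. So $\iota_*g=0$.

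On the other hand, by Bott periodicity, $\pi_5(\mathrm{SO})=0$ and $\pi_5(\mathrm{Sp}/\mathrm U)=\pi_6(\mathrm{Sp})=0$. The composite
\[
\pi_6(\SOU)\to\pi_5(\mathrm U)\to\pi_5(\mathrm{Sp})=\Z/2
\]
is therefore onto. It factors through $\iota_*$, which is a contradiction.
\end{proof}

Next we construct a fivefold to which the proposition applies and whose real locus has trivial third cohomotopy. Let $X_0$ be the scheme of symmetric matrices in the real algebraic group $SU(3)$. It is the homogeneous space $SU(3)/SO(3)$, a smooth affine fivefold with an invariant volume form. Its real locus is the Wu manifold $\Wu$. This is a closed simply connected $5$-manifold with $H_2(\Wu,\Z)=\Z/2$ and $w_2\neq0$.

\begin{lem}\label{lem:wu}
The sets $[\Wu,S^3]$ and $[\Wu,S^2]$ are trivial.
\end{lem}

\begin{proof}
We have $H^2(\Wu,\Z)=H^4(\Wu,\Z)=H^4(\Wu,\Z/2)=0$. By Wu's formula, $Sq^2:H^3(\Wu,\Z)\to H^5(\Wu,\Z/2)$ is bijective. A map $\Wu\to S^3$ is therefore zero on $H^3$, and hence null-homotopic on the $4$-skeleton. So it is either trivial or the composite of the collapse map $\Wu\to S^5$ with the suspended Hopf maps $S^5\to S^4\to S^3$. But $[\Wu,S^4]=H^5(\Wu,\Z/2)/Sq^2H^3(\Wu,\Z)=0$ by \cite{Steenrod}. Finally, every map $\Wu\to S^2$ lifts to $S^3$, because $H^2(\Wu,\Z)=0$.
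\end{proof}

Choose a finite morphism $\varphi:X_0\to\A^5$, scaled so that it maps the compact set $X_0(\R)$ into $(-1,1)^5$. Let $\T\to\A^5$ be given by the five coordinates $x$. After a small general translation of $\varphi$, the fibre product $X_0\times_{\A^5}\T$ is a smooth fibre of the difference map $X_0\times\T\to\A^5$. It is thus a smooth affine fivefold with trivial canonical bundle, and it is finite over $\T$. Its real locus consists of $32$ copies of $\Wu$. Let $X=\Spec R$ be a connected component with a real point, so that $M$ is a nonempty disjoint union of copies of $\Wu$. The following theorem proves assertion (3).

\begin{thm}\label{thm:five}
The Vaserstein symbol of $R$ is not injective. There is an element $s\in R$ with no zero on $M$ such that the Vaserstein symbol of $R[1/s]$ is injective.
\end{thm}

\begin{proof}
We use the trivial row as base point and write $\Gamma$ for the corresponding group $\Gamma_v$. Since $H^1(M,\Z)=0$, the group $\pi_1(Y_\infty^\R)$ is generated by classes $g_z$, one for each component of $M$. For the same reason, every map $\Sigma M_+\to S^2$ lifts to $S^3$. As $\pi_3(\SOU)=0$, the map $\pi_1(Y_2^\R)\to\pi_1(Y_\infty^\R)$ is zero. Moreover $Y_2^\R$ is connected by Lemma \ref{lem:wu}. Hence $\pi_1(Y_\infty^\R,Y_2^\R)=\pi_1(Y_\infty^\R)$, and Theorem \ref{thm:fibres} identifies the kernel of $V$ with $\pi_1(Y_\infty^\R)/\Gamma$. An element of $\pi_1(Y_\infty)$ restricts to an element of $\pi_1\Map(X,A_\infty)$ with the same realization. So $g_z\notin\Gamma$ by Proposition \ref{prop:nonalgebraic}, and $V$ is not injective.

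For each of the generators $g_z$, Lemma \ref{lem:surjective} provides a path $\gamma_z$ in $Y_\infty$ which realizes $g_z$ and ends at the class of a row $v_z\in Um_3(R)$. We now use the approximation method of \cite{Swan}. The realization of $v_z$ is null-homotopic and $M$ is compact. Hence $v_z=(1,0,0)\varepsilon$ on $M$, where $\varepsilon$ is a product of elementary matrices with continuous entries. By the Stone--Weierstrass theorem, we can approximate $\varepsilon$ by some $\varepsilon'\in E_3(R)$ so closely that the first entry $s_z$ of $v_z\varepsilon'^{-1}$ has no zero on $M$. Let $s$ be the product of the $s_z$.

The real locus of $\Spec R[1/s]$ is again $M$, and each $v_z$ is elementary over $R[1/s]$. The map $R\to R[1/s]$ lifts to the henselizations, and the image of $\gamma_z$ closes up to a loop which realizes $g_z$. For $R[1/s]$ we therefore have $\Gamma=\pi_1(Y_\infty^\R)$, and by translation the same holds at every base point. Since $[M,S^2]$ is trivial, Theorem \ref{thm:fibres} shows that every nonempty fibre of the symbol of $R[1/s]$ is a single point.
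\end{proof}

\end{document}
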